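\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Heat kernel bounds uniform in the angular momentum]{Heat kernel bounds for the fractional Hardy operator, uniformly in the angular momentum}
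\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds for the heat kernel of $(-\Delta)^{\alpha/2}-\kappa|\bx|^{-\alpha}$, $0<\alpha<2$, in the $\ell$-th angular momentum channel of $L^2(\R^d)$, with constants independent of $d$ and $\ell$. This answers a question of Bogdan and Merz. For fixed $\kappa\neq0$, their factorization of the kernel turns out to be uniform in $\ell$ if and only if $\alpha\geq1$. For $\alpha<1$, we find the asymptotics of the logarithm of its best constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $d\in\N$, $\alpha\in(0,2)$, and $\kappa\in\R$. The Hardy operator $(-\Delta)^{\alpha/2}-\kappa|\bx|^{-\alpha}$ in $L^2(\R^d)$ commutes with rotations, so it splits into angular momentum channels. The $\ell$-th channel is spanned by the functions $u(|\bx|)|\bx|^\ell Y(\bx/|\bx|)$, where $Y$ is a spherical harmonic of degree $\ell$. The operator acts on $u$ as
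\begin{equation}
\mathcal L_{\kappa,\ell}=\Big(-\frac{d^2}{dr^2}-\frac{n-1}{r}\frac{d}{dr}\Big)^{\alpha/2}-\frac{\kappa}{r^\alpha}
\quad\text{in } L^2(\R_+,r^{n-1}dr),\qquad n=d_\ell:=d+2\ell .
\end{equation}
We always assume $n>\alpha$. The function
\begin{equation}
\Phi_n(z):=\frac{2^\alpha\,\Gamma(\frac{z+\alpha}2)\,\Gamma(\frac{n-z}2)}{\Gamma(\frac z2)\,\Gamma(\frac{n-z-\alpha}2)}
\end{equation}
increases on $(-\alpha,\frac{n-\alpha}2]$ from $-\infty$ to the sharp Hardy constant $\kappa_{\rm c}(n)$ of the channel \cite{Ya}. For $\eta$ in this interval and $\kappa=\Phi_n(\eta)$, let $p_{n,\eta}(t,r,s)$ be the heat kernel of the Friedrichs realization of $\mathcal L_{\kappa,\ell}$.

Sharp heat kernel bounds for the Hardy operator on $\R^d$ were found in \cite{BGJP} for $\kappa>0$ and in \cite{CKSV,JW} for $\kappa<0$. Building on \cite{BJM,BMs}, Bogdan and Merz \cite[Theorem~1.1]{BM} proved that $p_{n,\eta}$ is jointly continuous and
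\begin{align}
p_{n,\eta}(t,r,s)&\sim_{n,\alpha,\eta}\Big(1\wedge\frac r{t^{1/\alpha}}\Big)^{-\eta}\Big(1\wedge\frac s{t^{1/\alpha}}\Big)^{-\eta}p_{n,0}(t,r,s),\label{eq:BM}\\
p_{n,0}(t,r,s)&\sim_{n,\alpha}\frac{t}{(t^{1/\alpha}+|r-s|)^{1+\alpha}(t^{1/\alpha}+r+s)^{n-1}}.\label{eq:BM0}
\end{align}
To sum over the channels, one needs to know how the constants depend on $\ell$. This problem is posed in \cite[Remark~1.2]{BM}, and we solve it here.

The kernel is symmetric, so let $0<r\leq s$. It has two regimes, which are distinguished by the size of the scale-invariant quantity
\begin{equation}\label{eq:N}
N:=\min\bigg\{n,\ t\Big(\frac ns\Big)^{\alpha},\ \Big[t\Big(\frac{n}{s^2-r^2}\Big)^{\alpha/2}\Big]^{\frac2{2-\alpha}}\bigg\}.
\end{equation}
The last entry is $\infty$ if $r=s$. The role of the length $t^{1/\alpha}$ is taken over by
\[
R:=\sqrt n\,\Big(\frac t{1+N}\Big)^{1/\alpha}.
\]
For large $N$, the exponential order of the kernel is given by
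\begin{equation}\label{eq:E}
E_{n,\eta}(t,r,s):=\inf_{\eta<u_1<u_2<n-\alpha-\eta}r^{-u_1}s^{u_2+\alpha-n}
\exp\bigg(\frac1\alpha\int_{u_1}^{u_2}\log\frac{u_2-u_1}{\mathrm e\,\alpha t\,(\Phi_n(z)-\Phi_n(\eta))}\,dz\bigg).
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and $\eta>-\alpha$. There is $N_0=N_0(\alpha,\eta)$ such that the following holds for all $d$ and $\ell$ with $n=d_\ell>\alpha$ and $\eta\leq(n-\alpha)/2$, all $t>0$, and all $0<r\leq s$.

\textup{(1)} Let $N_1\geq1$ be arbitrary. If $N\leq N_1$, then
\begin{equation}\label{eq:main1}
p_{n,\eta}(t,r,s)\sim_{\alpha,\eta,N_1}\Big(1\wedge\frac rR\Big)^{-\eta}\Big(1\wedge\frac sR\Big)^{-\eta}
\frac{t\,\big(1+n\frac{s-r}s\big)^{\alpha/2}}{(t^{1/\alpha}+s-r)^{1+\alpha}\,(s\vee t^{1/\alpha})^{n-1}}.
\end{equation}

\textup{(2)} If $N\geq N_0$, then
\begin{equation}\label{eq:main2}
p_{n,\eta}(t,r,s)\sim_{\alpha,\eta}\frac1{\sqrt N\,R^\alpha}\Big(1+\frac rR\Big)^{1-\frac\alpha2}\Big(1+\frac sR\Big)^{1-\frac\alpha2}E_{n,\eta}(t,r,s).
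\end{equation}
Moreover, if $I\subset(-\alpha,\infty)$ is a compact interval and $n\geq n_0(\alpha,I,N_1)$, then $N_0$ and the constants can be chosen independently of $\eta\in I$.
\end{theorem}

Here $f\lesssim_\tau g$ means that $f$ is at most $g$ times a constant depending only on $\tau$, and $f\sim_\tau g$ means $f\lesssim_\tau g\lesssim_\tau f$. We write $\wedge$ and $\vee$ for the minimum and the maximum. With $N_1=N_0$, the theorem covers all $t,r,s$, and no constant depends on $d$ or $\ell$.

\begin{remark}
(1) The minimization in \eqref{eq:E} is a convex problem. For $N\geq N_0$, it is solved by a pair with $u_2-u_1\sim N$ and
\[
\frac{\Phi_n(u_1)-\kappa}{r^\alpha}=\frac{\Phi_n(u_2)-\kappa}{s^\alpha}=\frac{u_2-u_1}{\alpha t}.
\]

(2) For large $n$, the exponent $\eta$ stays in a compact subset of $(-\alpha,\infty)$ exactly when $|\kappa|n^{-\alpha/2}$ stays bounded. In particular, the bounds are uniform over all admissible channels of any fixed Hardy operator. We do not obtain uniform constants when $|\kappa|n^{-\alpha/2}\to\infty$, as happens if $\kappa=\kappa_{\rm c}(d_\ell)$ is varied along with $\ell$.

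(3) We omit $\alpha=2$, because the kernel is then $(rs)^{1-n/2}(2t)^{-1}\me{-(r^2+s^2)/4t}I_{n/2-1-\eta}(\frac{rs}{2t})$, see \cite[Section~5]{BM}. Its dependence on $n$ is classical \cite[\S10.41]{DLMF}.
\end{remark}

\subsection*{Implications of Theorem~\ref{main}}

In applications, such as the study of relativistic atoms by Frank and Merz \cite{FM}, the coupling constant is the same in all channels. So fix $\kappa\in\R$. For $n$ with $\kappa\leq\kappa_{\rm c}(n)$, define $\eta_n\in(-\alpha,\frac{n-\alpha}2]$ by $\Phi_n(\eta_n)=\kappa$. Let $f_n(t,r,s)$ be the right-hand side of \eqref{eq:BM} with $\eta=\eta_n$, and let $C_n$ be the least constant such that $C_n^{-1}f_n\leq p_{n,\eta_n}\leq C_nf_n$ on $(0,\infty)^3$. The behavior of $C_n$ changes at the relativistic exponent $\alpha=1$.

\begin{theorem}\label{fixed}
Let $\alpha\in(0,2)$ and $\kappa\in\R$.

\textup{(1)} If $\alpha\geq1$, then $\sup_nC_n<\infty$.

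\textup{(2)} If $\alpha<1$, then
\[
\lim_{n\to\infty}\frac{\log C_n}{n^{1-\alpha}}=\frac{|\kappa|\,\Gamma(1-\alpha/2)^2}{\alpha\,\Gamma(2-\alpha)}.
\]

\textup{(3)} For every $\alpha\in(0,2)$ and $\lambda>1$, uniformly in $n,t,r,s$,
\[
f_n(\lambda t,r,s)\lesssim_{\alpha,\kappa,\lambda}p_{n,\eta_n}(t,r,s)\lesssim_{\alpha,\kappa,\lambda}f_n(t/\lambda,r,s).
\]
\end{theorem}

The channels can now be summed. If the lowest ones are left out, then $\kappa$ may exceed the Hardy constant of $\R^d$. Let $Z_\ell$ be the kernel of the projection in $L^2(\bs^{d-1})$ onto the spherical harmonics of degree $\ell$.

\begin{corollary}\label{sum}
Let $d\geq2$, $\alpha\in(0,2)$, $\ell_0\geq0$, $\kappa\leq\kappa_{\rm c}(d_{\ell_0})$, and $\nu:=\min_{\ell\geq\ell_0}(\ell-\eta_{d_\ell})$. The heat kernel of the Hardy operator on the channels $\ell\geq\ell_0$,
\[
\mathcal K_t(\bx,\by):=\sum_{\ell\geq\ell_0}(|\bx||\by|)^\ell\,p_{d_\ell,\eta_{d_\ell}}(t,|\bx|,|\by|)\,Z_\ell\Big(\frac{\bx}{|\bx|},\frac{\by}{|\by|}\Big),\qquad \bx,\by\neq0,
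\]
converges absolutely, and $\mathcal K_t(\bx,\bx)\sim_{d,\alpha,\kappa,\ell_0}t^{-d/\alpha}(1\wedge|\bx|t^{-1/\alpha})^{2\nu}$.
\end{corollary}

Our proof starts from a diagonalization of $\mathcal L_{\kappa,\ell}$ by a Mellin multiplier. This device is not new. It belongs to the spectral theory of self-similar Markov semigroups, see Patie and Savov \cite{PS} and Patie and Sarkar \cite{PSa}. For $d=3$ and $\alpha=1$, Xiong, Yao, and Zhang \cite{XYZ} recently built such multipliers with the kernel that we use in \eqref{eq:L}, which goes back to N\"orlund \cite{No}. They estimated the multipliers uniformly in $\ell$ and deduced $L^p$ bounds for intertwining operators and Strichartz estimates. To our knowledge, two-sided pointwise heat kernel bounds uniform in $\ell$ have not been obtained before.

For large $N$, we apply the saddle point method to a double Mellin integral. Single integrals of a related kind were treated in this way by Minchev and Savov \cite{MS}. The main difficulty is to dominate the integrand uniformly in all parameters, see Lemma~\ref{dom}. For bounded $N$, we combine the Mellin integral with self-improving arguments in the spirit of \cite{BGJP,JW}.

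\subsection*{Organization and notation}

Section~\ref{s:frame} contains the integral representation. Sections~\ref{s:small} and~\ref{s:large} deal with bounded and large $N$, and Section~\ref{s:proof} completes the proofs. Three auxiliary lemmas are proved in the Appendix.

From now on, we fix $\alpha$ and a compact interval $I\subset(-\alpha,\infty)$. We assume that $\eta\in I$ and $n\geq n_0$, where $n_0$ is sufficiently large. Both $n_0$ and the constants in $\lesssim$, $\sim$, and $O(\cdot)$ may depend on $\alpha$, $I$, and auxiliary parameters declared fixed, but not on $n$ or $\eta$. We put $\beta:=\alpha/2$ and $h(z):=z\log z-z$.

\section{The framework}\label{s:frame}

\subsection{Preliminaries}

We use the following facts from \cite[Section~3 and Theorem~4.2]{BM}. The operator $\mathcal L_{\kappa,\ell}$ depends on $d$ and $\ell$ only through $n$. Hence it is the radial part of the Hardy operator in $L^2(\R^n)$, which is a form sum because $\kappa<\kappa_{\rm c}(n)$ for $n\geq n_0$. The kernel $p_{n,\eta}$ has the natural scaling, satisfies the Chapman--Kolmogorov and Duhamel equations, and leaves $r^{-\eta}$ invariant. It is the sum of its perturbation series if $\eta>0$, and it is at most $p_{n,0}$ if $\eta<0$.

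We change variables by setting
\[
\theta:=\frac\eta\alpha>-1,\qquad m:=\frac{n-2\eta}\alpha,\qquad k:=\frac{\Phi_n(\eta)}{n^\beta},\qquad x:=\frac{r^\alpha}{n^\beta},\qquad y:=\frac{s^\alpha}{n^\beta},
\]
and
\begin{equation}\label{eq:Pq}
P(t,x,y):=\frac{n^{\beta m}}\alpha(rs)^\eta p_{n,\eta}(t,r,s),\qquad
\tilde q:=y^{m-1}P,\qquad q:=\Big(\frac yx\Big)^\theta\tilde q=\frac{s^n}{\alpha y}\,p_{n,\eta}.
\end{equation}
Thus $q$ is the heat kernel with respect to $dy$, the potential is $k/x$, and $P(t,x,y)=t^{-m}P(1,x/t,y/t)$. We write $q_0$ for $q$ when $\eta=0$. Then
\begin{equation}\label{eq:mass0}
\int_0^\infty\tilde q(t,x,y)\,dy=\int_0^\infty q_0(t,x,y)\,dy=1,\qquad\int_0^\infty q_0(t,x,y)\,dx\leq1.
\end{equation}
The last inequality says that the Riesz kernel $r^{\alpha-n}$ is supermedian for $p_{n,0}$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
q(t,x,y)=q_0(t,x,y)+\int_0^t\!\!\int_0^\infty q(u,x,z)\,\frac kz\,q_0(t-u,z,y)\,dz\,du .
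\end{equation}

\subsection{The Mellin symbol}

Let
\[
\psi(z):=n^{-\beta}\big(\Phi_n(\eta+\alpha z)-\Phi_n(\eta)\big),\qquad\mu(z):=|z|\wedge|m-z|,\qquad\lambda_0:=\log(\alpha^\alpha n^{-\beta}).
\]
Note that $\psi(0)=0$ and $\psi(m-1-z)=\psi(z)$.

\begin{lemma}\label{psi}
There is $\delta\in(0,1/4)$ such that the following holds.

\textup{(1)} We have $k/\theta\sim1$ if $\theta\neq0$. The function $\psi$ is strictly concave on $[0,m-1]$, and
\[
\psi(z)\sim z(1+z)^{\beta-1}\ \text{ on }[0,3m/4],\qquad\psi'(z)\sim(1+z)^{\beta-1}\ \text{ on }[0,m/4].
\]

\textup{(2)} We have $\Re\psi(z)>0$ for $0<\Re z<m-1$. For $1/4\leq\Re z\leq m-5/4$ and $j\geq0$,
\begin{equation}\label{eq:logpsi}
\log\psi(z)=\lambda_0+\beta\log(z+\tfrac12)+\beta\log(m-\tfrac12-z)+f(z),\qquad|f^{(j)}(z)|\lesssim_j\mu(z)^{-\beta-j}.
\end{equation}

\textup{(3)} For $-\delta\leq\Re z\leq1$, the function $\psi$ is holomorphic and $|\psi(z)|\gtrsim1\wedge|z|$. If $n\to\infty$ and $\theta$ converges, then $\psi$ converges locally uniformly in $\Re z>-2\delta$. The limit satisfies $1/\psi_\infty(z)=\int_0^\infty\me{-zv}U(v)\,dv$ for $\Re z>0$, with $U>0$.
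\end{lemma}

Let $S(z):=\int_{(m-1)/2}^z\log\psi$ for $0<\Re z<m-1$. On $\Sigma:=\{3/4\leq\Re z\leq m-3/4\}$, define
\begin{equation}\label{eq:L}
L(z):=\int_\R S(z-\tfrac12+iu)\,\frac{\pi\,du}{2\cosh^2(\pi u)},\qquad M(z):=\me{L(z)}.
\end{equation}

\begin{lemma}\label{M}
\textup{(1)} The function $L$ is real on the real axis, $L(m-z)=-L(z)$, and $M(z+1)=\psi(z)M(z)$.

\textup{(2)} For $z\in\Sigma$ and $j\geq1$,
\begin{equation}\label{eq:rho}
L(z)=\lambda_0\big(z-\tfrac m2\big)+\beta h(z)-\beta h(m-z)+\rho(z),\qquad|\rho^{(j)}(z)|\lesssim_j\mu(z)^{1-\beta-j}.
\end{equation}
In particular, $|L^{(j)}|\lesssim_j\mu^{1-j}$ for $j\geq2$. For $u\in[1,m-2]$,
\begin{equation}\label{eq:Mreal}
M(u)\sim\psi(u)^{-1/2}\me{S(u)},\qquad L'(u)=\log\psi(u)+O(1/\mu(u)).
\end{equation}

\textup{(3)} Let $\omega(\xi):=(1+|\xi|)^\beta(1+|\xi|/m)^\beta$, $A=a+i\xi$, and $C=c+i\vartheta$. If $A$ and $A+C$ lie in $\Sigma$ and have real parts at most $K$, then, for $j\geq0$,
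\begin{equation}\label{eq:ratio}
\Big|\partial_\xi^j\frac{M(A)}{M(A+C)}\Big|\lesssim_{j,K}(1+|\xi|)^{-j}\,\omega(\xi)^{-c}\,\me{(1+\beta)\pi|\vartheta|/4}.
\end{equation}
\end{lemma}

We extend $M$ to $\Re z\geq-\delta$ by $M(z)=M(z+1)/\psi(z)$. Its only pole is at $0$, with residue $M(1)/\psi'(0)$. Since $|M|=1$ on $\Re z=m/2$, the bound \eqref{eq:ratio} with $K=m$ shows that $M$ grows at most polynomially for each fixed $n$. This justifies the contour shifts below.

\subsection{An integral representation}

Put $F(A,B):=M(A)M(B)\Gamma(m-A-B)$ and $c_0:=2/\beta$.

\begin{proposition}
If $a,b\geq3/4$ and $m-a-b\geq c_0$, then
\begin{equation}\label{eq:MB}
P(t,x,y)=\frac1{(2\pi i)^2}\int_{\Re B=b}\int_{\Re A=a}F(A,B)\,t^{A+B-m}x^{-A}y^{-B}\,dA\,dB .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathfrak H:=L^2(\R_+,x^{m-1}dx)$. The map $f\mapsto r^{-\eta}f(n^{-\beta}r^\alpha)$ is a multiple of a unitary map from $\mathfrak H$ onto $L^2(\R_+,r^{n-1}dr)$. It identifies $\mathcal L_{\kappa,\ell}$ with an operator $H$ in $\mathfrak H$ whose heat kernel is $P$. Write $\hat f(z):=\int_0^\infty x^{z-1}f(x)\,dx$. By Plancherel's theorem on $\Re z=m/2$, the formula $\widehat{\cu f}(z):=M(z)\hat f(m-z)$ defines a unitary involution $\cu$ of $\mathfrak H$.

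For $f\in C_c^\infty(\R_+)$, the function $\hat f$ is entire and decays rapidly in vertical strips. Hence
\begin{equation}\label{eq:U}
\cu f(x)=\frac1{2\pi i}\int M(z)\hat f(m-z)x^{-z}\,dz
\end{equation}
along any vertical line in $\Sigma$. Take $\Re z=m/2-1$, and recall that $(-\Delta)^{\alpha/2}|\bx|^{-w}=\Phi_n(w)|\bx|^{-w-\alpha}$ in the sense of distributions on $\R^n$ if $0<\Re w<n-\alpha$. By Plancherel's theorem, the radial function $\phi$ corresponding to $\cu f$ satisfies $(-\Delta)^{\alpha/2}\phi\in L^2(\R^n)$ and $|\bx|^{-\alpha}\phi\in L^2(\R^n)$. So $\cu f$ is in the domain of $H$, and
\[
H\cu f=\frac1{2\pi i}\int\psi(z)M(z)\hat f(m-z)x^{-z-1}\,dz=\cu(xf).
\]
Since $C_c^\infty(\R_+)$ is a core for multiplication by $x$, the operator $\cu H\cu$ is this multiplication. Thus, for real $f,g\in C_c^\infty(\R_+)$,
\[
\langle f,\me{-tH}g\rangle=\int_0^\infty\me{-tx}\,\cu f(x)\,\cu g(x)\,x^{m-1}\,dx .
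\]
Inserting \eqref{eq:U} on the lines with real parts $a$ and $b$ gives \eqref{eq:MB} tested against $f\otimes g$. Here $F$ is integrable by \eqref{eq:ratio} and Stirling's formula, since $M(B)=1/M(A+C)$ with $C=m-A-B$. Both sides of \eqref{eq:MB} are continuous, so they agree everywhere.
\end{proof}

\section{Estimates for bounded $N$}\label{s:small}

For $r\leq s$, let $v:=1-r/s$ and
\[
w(t,x):=\Big(1+\frac tx\Big)^\theta,\qquad\bar q(t,x,y):=\frac sy\cdot\frac{t\,(1+nv)^\beta}{(t^{1/\alpha}+s-r)^{1+\alpha}} .
\]
For $K\geq1$, let $\Omega_K$ be the set of $(t,x,y)$ with $x\leq y$ and $t^{2/\alpha}\leq Ks^2(1+nv)/n^2$. On $\Omega_K$, we have $t\leq2Ky$, and $t^{1/\alpha}\leq s$ once $n\geq2K$. For $y\geq2x$, we have $\bar q\lesssim ty^{-2}$, and $\bar q\sim ty^{-2}$ on $\Omega_K$. The aim of this section is the following result.

\begin{proposition}\label{small}
For fixed $K\geq1$, we have $q(t,x,y)\sim w(t,x)\,\bar q(t,x,y)$ on $\Omega_K$.
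\end{proposition}

\subsection{A priori bounds}

The first lemma is proved in the Appendix.

\begin{lemma}\label{free}
Fix $\lambda\in(0,1)$ and $K\geq1$. Then $q_0(t,x,y)\lesssim ty^{-2}$ for $x\leq\lambda y$, and $q_0\gtrsim\bar q$ on $\Omega_K$.
\end{lemma}

\begin{lemma}\label{apriori}
\textup{(1)} For all $t,x,y>0$, we have $\tilde q(t,x,y)\lesssim t^{-1}(y/t)^{c_0}$.

\textup{(2)} If $x\leq y\leq4x$, then $q(t,x,y)\lesssim\bar q(t,x,y)$.
\end{lemma}

\begin{proof}
With $\tau:=t/y$ and $C=m-A-B$, formula \eqref{eq:MB} becomes
\begin{equation}\label{eq:MB2}
y\,\tilde q(t,x,y)=\frac1{(2\pi i)^2}\iint\frac{M(A)}{M(A+C)}\,\Gamma(C)\,\tau^{-C}\Big(\frac yx\Big)^A\,dA\,dC .
\end{equation}

(1) Take $\Re A=1$ and $\Re C=c_0$. By \eqref{eq:ratio}, $y\tilde q\lesssim\tau^{-c_0}y/x$, which suffices if $x\geq t$. If $x<t$, move $A$ to $\Re A=-\delta$, keeping $A+C$ fixed. Use $M(A)=M(A+1)/\psi(A)$, Lemma~\ref{psi}(3), and \eqref{eq:ratio}. The residue at $A=0$ contributes $O(\tau^{-c_0-1})$, and the new integral is $O(\tau^{-c_0-1}(x/t)^\delta)$.

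(2) Take $A=3+i\xi$ and $v_1:=\log(y/x)\sim v$. Then $y\tilde q=\frac{\me{3v_1}}{2\pi}\int_\R\sigma(\xi)\me{i\xi v_1}d\xi$, where
\[
\sigma(\xi):=\frac1{2\pi i}\int_{\Re C=c_0}\frac{M(A)}{M(A+C)}\Gamma(C)\tau^{-C}\,dC .
\]
If $\tau\omega(\xi)\geq1$, we apply \eqref{eq:ratio} directly. Otherwise, we first move $C$ to $\Re C=-3/2$, which produces the residues $1$ and $-\tau M(A)/M(A-1)$. In both cases,
\[
|\sigma(\xi)|\lesssim(1+\tau\omega(\xi))^{-c_0},\qquad|\partial_\xi^j(\sigma(\xi)-1)|\lesssim(1+|\xi|)^{-j}\tau\omega(\xi),\quad0\leq j\leq4 .
\]
Since $\omega(\xi)\geq(\xi^2/m)^\beta$, the first bound gives $y\tilde q\lesssim\sqrt m\,\tau^{-1/\alpha}\sim st^{-1/\alpha}$. For $v_1\neq0$, the constant $1$ does not contribute to the Fourier transform. A smooth dyadic decomposition of $\sigma-1$ and four integrations by parts then give
\[
y\tilde q\lesssim\sum_{j\geq0}2^j\tau\omega(2^j)\big(1\wedge(2^jv)^{-4}\big)\lesssim\frac{\tau\,\omega(1/v)}v\sim\frac{st\,(1+nv)^\beta}{(s-r)^{1+\alpha}}.
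\]
As $q\sim\tilde q$, the smaller of the two bounds proves the claim.
\end{proof}

\begin{lemma}\label{mass}
We have $\mathcal H(t,x):=\int_0^\infty q(t,x,y)\,dy\lesssim w(t,x)$.
\end{lemma}

\begin{proof}
Splitting the integral at $y=t$ and using \eqref{eq:mass0} and Lemma~\ref{apriori}(1), we get
\begin{equation}\label{eq:mom}
\int_0^\infty\tilde q(t,x,y)y^{-\gamma}\,dy\lesssim t^{-\gamma},\qquad0\leq\gamma\leq1 .
\end{equation}
If $\theta\leq0$, then $\mathcal H\leq1$, and $\mathcal H\lesssim(t/x)^\theta$ by \eqref{eq:mom}. Let $\theta>0$. Then $\mathcal H$ is finite by \eqref{eq:BM} and \eqref{eq:BM0}, and \eqref{eq:duh} gives
\begin{equation}\label{eq:H}
\mathcal H(t,x)=1+k\int_0^t\!\!\int_0^\infty\frac{q(u,x,z)}z\,dz\,du .
\end{equation}
In particular, $\mathcal H$ increases in $t$. If $\theta\leq1$, the inner integral is $O(x^{-\theta}u^{\theta-1})$ by \eqref{eq:mom}, and the claim follows from $k/\theta\sim1$. If $\theta>1$, splitting at $z=2kt$ bounds the inner integral by $x^{-\theta}(2kt)^{\theta-1}+\mathcal H(t,x)/(2kt)$. The second term is absorbed by the left-hand side of \eqref{eq:H}.
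\end{proof}

\subsection{The upper bound away from the diagonal}

\begin{lemma}\label{off}
Fix $K\geq1$. If $y\geq2x$ and $t\leq Ky$, then $q(t,x,y)\lesssim w(t,x)\,ty^{-2}$.
\end{lemma}

\begin{proof}
For $\theta=0$, this is Lemma~\ref{free}. Let $\theta>0$, and fix $\epsilon\in(0,1/2)$ such that $16k\epsilon\leq1$ for all $\eta\in I$. If $t\geq\epsilon y$ or $y\leq4x$, the claim follows from Lemma~\ref{apriori}. Let $q^{(j)}\leq q$ be the partial sums of the perturbation series, and let $\Lambda_j$ be the best constant in the claim for $q^{(j)}$. Then $\Lambda_0\lesssim1$.

For $t<\epsilon y$ and $y>4x$, we write $q^{(j+1)}$ as the right-hand side of \eqref{eq:duh} with $q^{(j)}$ in place of $q$. By Lemma~\ref{free} and \eqref{eq:H}, the first term and the region $z\leq y/2$ contribute $O(\mathcal H(t,x)\,ty^{-2})$. By \eqref{eq:mass0}, the region $z>y/2$ contributes at most
\[
8k\Lambda_j\,w(t,x)\,t^2y^{-3}\leq\tfrac12\Lambda_j\,w(t,x)\,ty^{-2}.
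\]
Thus $\Lambda_{j+1}\leq O(1)+\Lambda_j/2$ by Lemma~\ref{mass}, and so $\sup_j\Lambda_j\lesssim1$.

Let $\theta<0$. Fix $\lambda\in(1/2,1)$ such that $2^{-1-\theta}\leq\lambda^3$ for all $\eta\in I$. Now let $\Lambda_j$ be the best constant in the claim under the additional restriction $t\leq2^{j+2}Kx$. Since $q\leq q_0$, we have $\Lambda_0\lesssim1$. Let $4Kx<t\leq2^{j+3}Kx$. Then $y>4x$, so $z\geq\lambda y$ implies $z\geq2x$ and $t/2\leq Kz$. The Chapman--Kolmogorov equation, Lemmas~\ref{free} and~\ref{mass}, and \eqref{eq:mass0} give
\begin{align*}
q(t,x,y)&\leq\mathcal H(\tfrac t2,x)\sup_{z\leq\lambda y}q_0(\tfrac t2,z,y)+\sup_{z\geq\lambda y}q(\tfrac t2,x,z)\\
&\leq\big(O(1)+2^{-1-\theta}\lambda^{-2}\Lambda_j\big)\,w(t,x)\,ty^{-2}.
\end{align*}
Hence $\Lambda_{j+1}\leq O(1)+\lambda\Lambda_j$, and again $\sup_j\Lambda_j\lesssim1$.
\end{proof}

\subsection{Proof of Proposition~\ref{small}}

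If $y\leq2x$, then $w\sim1$ on $\Omega_K$, and the upper bound is Lemma~\ref{apriori}(2). If $y\geq2x$, it is Lemma~\ref{off}.

For the lower bound, first suppose that $x\geq\epsilon t$ with a fixed $\epsilon>0$, so that $w\sim1$. If $\theta\geq0$, then $q\geq q_0\gtrsim\bar q$. If $\theta<0$, let $q'$ be the kernel with coupling constant $-\kappa$. Its exponent $\eta'$ stays bounded, because $|k|\lesssim1$ and $\lim_nn^{-\beta}\Phi_n(z)=2^\beta\Gamma(\frac{z+\alpha}2)/\Gamma(\frac z2)$ is unbounded in $z>0$. So the upper bound, applied with a larger interval $I$, gives $q'\lesssim\bar q$. The Feynman--Kac formula, the Cauchy--Schwarz inequality, and the continuity of the kernels give $q_0^2\leq qq'$. Therefore, $q\gtrsim\bar q$.

It remains to treat $x<\epsilon t$ for some $\epsilon$. If $x\leq u$, then $\tilde q(u,x,z)\lesssim u^{1+\theta}z^{-2-\theta}$ for $z\geq2u$ by Lemma~\ref{off}. Together with Lemma~\ref{apriori}(1) and \eqref{eq:mass0}, this yields a constant $\Lambda\geq2$ such that
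\[
\int_{u/\Lambda}^{\Lambda u}\tilde q(u,x,z)\,dz\geq\frac12,\qquad x\leq u .
\]
Take $\epsilon:=1/(4K\Lambda)$ and $u:=\epsilon t$. For $z\in[u/\Lambda,\Lambda u]$, we have $t\sim z\leq y/2$. Since $t\leq2Ky$, the point $(t-u,z,y)$ lies in $\Omega_{K'}$ for a fixed $K'$. The first case gives $q(t-u,z,y)\gtrsim ty^{-2}$. As $q(u,x,z)\sim w(t,x)\tilde q(u,x,z)$ for these $z$, the Chapman--Kolmogorov equation gives $q\gtrsim w\,ty^{-2}\gtrsim w\bar q$. \qed

\section{Estimates for large $N$}\label{s:large}

\subsection{The critical point}

For $a,b>0$ with $\gamma:=m-1-a-b>0$, let
\begin{equation}\label{eq:J}
J(a,b):=S(a)+S(b)+h(\gamma)-\gamma\log t-a\log x-b\log y .
\end{equation}
By symmetry, $S(a)+S(b)=-\int_a^{a+\gamma}\log\psi$. Substituting $u_1=\eta+\alpha a$ and $u_2=n-\alpha-\eta-\alpha b$ in \eqref{eq:E}, we find
\begin{equation}\label{eq:JE}
\inf\me{J}=n^{\beta(m-1)}(rs)^\eta E_{n,\eta}(t,r,s).
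\end{equation}

\begin{lemma}\label{crit}
If $x\leq y$ and $N$ is sufficiently large, then $J$ attains its infimum at a point with
\[
a\leq b,\qquad\gamma\sim N,\qquad\psi(a)=\frac{\gamma x}t\sim\Big(\frac rR\Big)^\alpha,\qquad\psi(b)=\frac{\gamma y}t\sim\Big(\frac sR\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
Up to an affine function, $J$ equals $\int_0^1\gamma\log(\gamma/\psi(a+u\gamma))\,du$. The function $\gamma\log(\gamma/p)$ is jointly convex and decreases in $p$, and $\psi$ is concave. So $J$ is convex, and it suffices to solve the critical point equations $\psi(a)=\gamma x/t$ and $\psi(b)=\gamma y/t$.

Let $\tau:=t/y$ and $\bar v:=1-x/y$. By \eqref{eq:N},
\[
N\sim\min\big\{m,\ \tau m^\beta,\ (\tau\bar v^{-\beta})^{1/(1-\beta)}\big\},\qquad\text{and so}\qquad\tau/\bar v\gtrsim N^{1-\beta}.
\]
For $z\in(0,m-1)$, define $a(z)\in(0,\frac{m-1}2]$ by $\psi(a(z))=(1-\bar v)\psi(z)$. The continuous function $(z-a(z))/\psi(z)$ tends to $\bar v/\psi'(0)<\tau$ as $z\to0$, and to $\infty$ as $z\to m-1$. So it equals $\tau$ at some $z$. Then $a:=a(z)$ and $b:=m-1-z$ solve the equations, with $\gamma=z-a=\tau\psi(z)$. Moreover, $a\leq b$, since $\psi(a)\leq\psi(b)$ and $a\leq\frac{m-1}2$.

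It remains to show $\gamma\sim N$. Concavity gives $\psi(a)/\psi(z)\geq a/z$, that is, $\bar vz\leq\gamma$. Hence $\gamma\leq m$ and $\gamma\lesssim\tau z^\beta\leq\tau(m\wedge\gamma/\bar v)^\beta$, so $\gamma\lesssim N$. For the converse, we may assume $\gamma\leq m/8$, so that $z\leq3m/4$. If $z\geq m/4$, then $\gamma\sim\tau m^\beta\gtrsim N$. If $z\leq m/4$, then
\[
\bar v\gamma/\tau=\psi(z)-\psi(a)\geq\gamma\psi'(z)\gtrsim\gamma(1+z)^{\beta-1}.
\]
As $\tau/\bar v$ is large, this gives $z\gtrsim(\tau/\bar v)^{1/(1-\beta)}$, and so $\gamma\sim\tau z^\beta\gtrsim N$.
\end{proof}

\subsection{Domination of the integrand}

For $a\leq b$ and $c:=m-a-b>0$, put
\[
\sigma_1^2:=\frac{a(a+c)}c,\qquad\sigma_2^2:=b\wedge c .
\]
Since $b\vee c\geq m/3$, we have
\begin{equation}\label{eq:sigma}
\sigma_1^2\sigma_2^2\sim\frac{ab(a+c)}m\sim a\,\mu(b),\qquad\mu(b)=b\wedge(a+c)\geq a\vee\sigma_2^2 .
\end{equation}
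If $b>m/2$, then $|M|$ grows along the line $\Re B=b$. The next lemma shows that the other factors of $F$ compensate for this.

\begin{lemma}\label{dom}
There is $c_1$ such that, for $3/4\leq a\leq b$ with $c\geq c_1$ and all $\xi,\zeta\in\R$,
\[
|F(a+i\xi,b+i\zeta)|\lesssim F(a,b)\Big(1+\frac{|\xi|}{\sigma_1}+\frac{|\xi+\zeta|}{\sigma_2}\Big)^{-6}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta:=\xi+\zeta$, $\Delta(u,\xi):=\Re\rho(u+i\xi)-\rho(u)$, and
\[
\fe(u,\xi):=h(u)-\Re h(u+i\xi)=\int_0^\xi\arctan\frac zu\,dz=\frac12\int_u^\infty\log\Big(1+\frac{\xi^2}{z^2}\Big)dz .
\]
By \eqref{eq:rho} and Stirling's formula,
\begin{equation}\label{eq:logF}
\log\frac{|F(a+i\xi,b+i\zeta)|}{F(a,b)}\leq-\ce+\Delta(a,\xi)+\Delta(b,\zeta)+O(1),
\end{equation}
where $\ce:=\beta\ce_1+(1-\beta)\fe(c,\vartheta)$ and
\[
\ce_1:=\fe(a,\xi)+\fe(b,\zeta)+\fe(c,\vartheta)-\fe(b+c,\xi)-\fe(a+c,\zeta).
\]

\emph{Step 1: the main term.} The function $\fe(u,\xi)$ is even in $\xi$, increases in $|\xi|$, and decreases in $u$. As $\fe(u,\xi)=u\,\fe(1,\xi/u)$ with $\fe(1,\cdot)$ convex, it is subadditive in $(u,\xi)$. If $|\zeta|\geq|\xi|$, then $\fe(b+c,\xi)\leq\fe(b,\zeta)$ and $\fe(a+c,\zeta)\leq\fe(a,\xi)+\fe(c,\vartheta)$. The other case is symmetric. Hence $\ce_1\geq0$.

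Let $D_a(\xi):=\int_a^{a+c}\log(1+\xi^2/u^2)\,du$. By subadditivity, $\fe(b+c,\xi)\leq\fe(b,\zeta)+\fe(c,\vartheta)$ and $\fe(a+c,\zeta)\leq\fe(a+\frac c2,\xi)+\fe(\frac c2,\vartheta)$. Therefore,
\[
\ce_1\geq\fe(a,\xi)-\fe(a+\tfrac c2,\xi)-\fe(\tfrac c2,\vartheta)\geq\tfrac14D_a(\xi)-2\fe(c,\vartheta).
\]
The same holds with $D_b(\zeta)$. Since $0<\beta<1$ and $\ce_1\geq0$, we conclude that
\begin{equation}\label{eq:coercive}
\ce\gtrsim D_a(\xi)+D_b(\zeta)+\fe(c,\vartheta),\qquad\text{where }\ \fe(c,\vartheta)\sim|\vartheta|\wedge\frac{\vartheta^2}c .
\end{equation}

\emph{Step 2: the remainder.} Since $\rho$ is real on the real axis, \eqref{eq:rho} gives
\[
|\partial_u\Delta|\lesssim u^{-\beta}\Big(1\wedge\frac{\xi^2}{u^2}\Big),\qquad|\partial_\xi\Delta|\lesssim u^{-\beta}\Big(1\wedge\frac{|\xi|}u\Big),\qquad\frac34\leq u\leq\frac m2 .
\]
Let $u_*:=(a+c)\wedge\frac m2$. Then $u_*\geq\frac{a+c}2$ and $m-u_*=b\vee\frac m2\in[b,b+c]$. Because $\rho(m-z)=-\rho(z)$, the sum $\Delta(a,\xi)+\Delta(b,\zeta)$ equals
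\[
[\Delta(a,\xi)-\Delta(u_*,\xi)]+[\Delta(b,\zeta)-\Delta(m-u_*,\zeta)]+[\Delta(u_*,\xi)-\Delta(u_*,\xi-\vartheta)].
\]
For every $K\geq1$, the first bracket is $O(K+K^{-\beta}D_a(\xi))$, as we see by splitting the integral of $\partial_u\Delta$ at $u=K$. The second bracket vanishes if $b\geq m/2$ and is $O(K+K^{-\beta}D_b(\zeta))$ otherwise. The third one is at most a constant times
\[
c^{-\beta}|\vartheta|\Big(1\wedge\frac{|\xi|+|\vartheta|}{a+c}\Big)\lesssim c^{-\beta}\Big[\Big(|\vartheta|\wedge\frac{\vartheta^2}c\Big)+c\Big(1\wedge\frac{\xi^2}{(a+c)^2}\Big)\Big]\lesssim c^{-\beta}\ce .
\]
We fix $K$ and $c_1$ large. Then the right-hand side of \eqref{eq:logF} is at most $-\ce/2+O(1)$.

\emph{Step 3: decay.} Divide $[a,a+c]$ into intervals $T_j$ with lengths in $[c_1/2,c_1]$. On $T_j$, we have $u^{-2}\geq\epsilon\int_{T_j}z^{-2}dz$ with $\epsilon=\epsilon(c_1)>0$. Since $\log(1+\cdot)$ is subadditive and $\int_a^{a+c}z^{-2}dz=\sigma_1^{-2}$,
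\[
D_a(\xi)\geq\frac{c_1}2\log\Big(1+\epsilon\frac{\xi^2}{\sigma_1^2}\Big).
\]
For $c_1$ large, this and \eqref{eq:coercive} give the decay in $\xi$. If $b\geq c$, the decay in $\vartheta$ comes from $\fe(c,\vartheta)$. If $b<c$, it comes from the same bound for $D_b(\zeta)$, because then $\sigma_1^2\leq b(b+c)/c\leq2\sigma_2^2$ and $|\vartheta|\leq|\xi|+|\zeta|$.
\end{proof}

\subsection{The saddle point estimate}

\begin{proposition}\label{large}
There is $\gamma_0$ with the following property. If $0<a\leq b$, $\gamma=m-1-a-b\geq\gamma_0$, $x=\psi(a)/\gamma$, and $y=\psi(b)/\gamma$, then
\[
P(1,x,y)\sim Q:=\Big(\frac{ab(a+\gamma)}{m\,\psi(a)\psi(b)}\Big)^{1/2}\me{S(a)+S(b)}\,\Gamma(\gamma+1)\,x^{-a}y^{-b}.
\]
\end{proposition}

\begin{proof}
It suffices to show that every sequence of parameters $(n,\eta,a,b)$ with $c=\gamma+1\to\infty$ has a subsequence along which $P/Q$ is bounded away from $0$ and $\infty$. We suppress the index and pass to subsequences freely. In particular, $\theta$ converges, and one of the three cases below occurs.

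We use the following consequence of the theorems of Montel and Liouville. Consider holomorphic functions on polydiscs that exhaust $\mathbb C$ or $\mathbb C^2$. Suppose that they are real at real points and vanish at $0$, that their gradients at $0$ tend to zero, and that their second derivatives are uniformly bounded. Then a subsequence converges locally uniformly to a real quadratic form.

\emph{Case 1: $a\to\infty$.} Let $A=a+\sigma_1X$, $C=c+\sigma_2Y$, $B=m-A-C$, and
\[
\Lambda:=L(A)+L(B)+\log\Gamma(C)-A\log x-B\log y .
\]
We consider $\Lambda$ for $|A-a|\leq a/8$ and $|C-c|\leq\sigma_2^2/8$. These polydiscs exhaust $\mathbb C^2$ in the variables $X,Y$. On them, $|B-b|\leq\mu(b)/4$ by \eqref{eq:sigma}, and $\mu\gtrsim a$ on the segment from $A$ to $A+C$. With $A$ and $C$ as independent variables, Lemma~\ref{M}(2) and \eqref{eq:sigma} give
\begin{gather*}
|\partial_A^2\Lambda|=|L''(A)-L''(A+C)|\lesssim\frac1a\wedge\frac c{a^2}\sim\frac1{\sigma_1^2},\\
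|\partial_A\partial_C\Lambda|\lesssim\frac1{\mu(b)}\lesssim\frac1{\sigma_1\sigma_2},\qquad
|\partial_C^2\Lambda|\lesssim\frac1{\mu(b)}+\frac1c\lesssim\frac1{\sigma_2^2}.
\end{gather*}
As $A+B+C$ is constant, the linear part of $\Lambda$ at $X=Y=0$ is
\[
(A-a)\big(L'(a)-\log\psi(a)\big)+(B-b)\big(L'(b)-\log\psi(b)\big)+(C-c)\Big(\frac{\Gamma'(c)}{\Gamma(c)}-\log\gamma\Big).
\]
By \eqref{eq:Mreal}, its coefficients in $X,Y$ are $O(\sigma_1/a+1/\sigma_2)=o(1)$. So $\Lambda(X,Y)-\Lambda(0,0)$ tends to a real quadratic form $\mathfrak q$. By \eqref{eq:MB}, Lemma~\ref{dom}, and dominated convergence,
\[
\frac{P(1,x,y)}{\sigma_1\sigma_2F(a,b)x^{-a}y^{-b}}\to\frac1{4\pi^2}\int_{\R^2}\me{-\mathfrak q}\in(0,\infty).
\]
The denominator is comparable to $Q$ by \eqref{eq:Mreal} and \eqref{eq:sigma}.

\emph{Case 2: $a$ is bounded and $b\to\infty$.} The number $\lambda_0+\beta\log m$ converges. By \eqref{eq:rho} and Montel's theorem, $M(A)/M(1)$ converges in $\Re A>3/4$ to a function $W$ with $W(1)=1$ and $\Im(W'/W)(A)=\beta\arg A+O(|A|^{-\beta})$. So $W$ decays exponentially in vertical strips. Through $W(A+1)=\psi_\infty(A)W(A)$, the convergence extends to $\Re A\geq-\delta$, $A\neq0$, and to the residues at $0$.

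Let $\int_{\mathcal C}$ denote the integral over $\Re A=-\delta$ plus $2\pi i$ times the residue at $0$, and put
\[
g(u):=\frac1{2\pi i}\int_{\Re A=1}W(A)u^{-A}\,dA=\frac1{2\pi i}\int_{\mathcal C}W(A)u^{-A}\,dA .
\]
This function is real analytic on $(0,\infty)$. It extends continuously to $0$, with $g(0)=1/\psi_\infty'(0)>0$.

Let $Q':=\sigma_2M(1)M(b)\Gamma(m-b)y^{-b}$. Then $Q'\sim Q$ by \eqref{eq:Mreal} and $\psi(a)\sim a$. Let $\Lambda(B):=L(B)+\log\Gamma(m-B)-B\log y$. We use \eqref{eq:MB} with $\Re A=1$ and $B=b+i\sigma_2Y$, and we move $A$ to $\mathcal C$. For $u>0$, this gives
\[
\frac{P(1,u/\gamma,y)}{Q'}=\frac1{4\pi^2i}\int_\R\int_{\mathcal C}\bigg[\frac{M(A)}{M(1)}\cdot\frac{\gamma^A\,\Gamma(m-B-A)}{\Gamma(m-B)}\cdot\me{\Lambda(B)-\Lambda(b)}\bigg]u^{-A}\,dA\,dY .
\]
The first two factors in the bracket tend to $W(A)$ and $1$. Moreover, $\Lambda'(b)=O(\sigma_2^{-2})$, and $\Lambda''(B)=O(\sigma_2^{-2})$ for $|B-b|\leq\sigma_2^2/4$. So the third factor tends to $\me{-\varsigma Y^2}$ with a real $\varsigma$.

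To dominate the bracket, we use $\psi(A)F(A,B)=(m-1-A-B)F(A+1,B)$ and apply Lemma~\ref{dom} at the point $(\Re A+1,b)$. It shows that $\psi(A)$ times the bracket is $O((1+|\Im A|+|Y|)^{-5})$ for $\Re A\in\{-\delta,0\}$. In particular, $\varsigma>0$. If $u$ varies along the sequence and tends to $u_0\in[0,\infty)$, then dominated convergence yields
\begin{equation}\label{eq:limit}
\frac{P(1,u/\gamma,y)}{Q'}\to\frac{g(u_0)}{2\sqrt{\pi\varsigma}}.
\end{equation}
Hence $g\geq0$. By $W(A)=W(A+1)/\psi_\infty(A)$ and Lemma~\ref{psi}(3),
\begin{equation}\label{eq:g}
g(u)=\int_0^\infty u\me v\,g(u\me v)\,U(v)\,dv,\qquad u>0 .
\end{equation}
If $g(u)=0$, then $g$ vanishes on $(u,\infty)$, and so everywhere by analyticity. This contradicts $g(0)>0$. Thus $g>0$ on $[0,\infty)$, and \eqref{eq:limit} with $u=\psi(a)$ settles this case.

\emph{Case 3: $a$ and $b$ are bounded.} Now $Q\sim M(1)^2\Gamma(m)$. We define $W$ and $g$ as before and move both contours to $\mathcal C$. The function $\gamma^{A+B}F(A,B)/(M(1)^2\Gamma(m))$ tends to $W(A)W(B)$. By the functional equation in both variables and Lemma~\ref{dom}, its product with $\psi(A)\psi(B)$ is $O((1+|\Im A|+|\Im B|)^{-4})$ for $\Re A,\Re B\in\{-\delta,0\}$. Therefore,
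\[
\frac{P(1,u/\gamma,u'/\gamma)}{M(1)^2\Gamma(m)}\to g(u_0)g(u_0')\qquad\text{if }u\to u_0\geq0\text{ and }u'\to u_0'\geq0 .
\]
The choice $u_0'=0$ shows that $g\geq0$, and then $g>0$ by \eqref{eq:g}. We conclude by taking $u=\psi(a)$ and $u'=\psi(b)$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{main}}

(1) Let $n\geq n_0$ and $n>N_1$. If $N\leq N_1$, then one of the last two entries in \eqref{eq:N} is at most $N_1$. So $(t,x,y)\in\Omega_K$ with $K=K(\alpha,N_1)$. Moreover, $R\sim\sqrt n\,t^{1/\alpha}\lesssim s$, $t^{1/\alpha}\leq s$, and $w(t,x)\sim(1\wedge r/R)^{-\eta}$. Thus \eqref{eq:main1} is Proposition~\ref{small} rewritten by means of \eqref{eq:Pq}. For fixed $\eta$ and each of the finitely many remaining $n$, the estimate \eqref{eq:main1} is equivalent to the combination of \eqref{eq:BM} and \eqref{eq:BM0}.

(2) Take $N_0\geq n_0$ large. Then $N\geq N_0$ forces $n\geq n_0$, and the point $(a,b)$ of Lemma~\ref{crit} has $\gamma\geq\gamma_0$. By scaling, Proposition~\ref{large}, and $\Gamma(\gamma+1)\sim\sqrt\gamma\,\me{h(\gamma)}$,
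\[
P(t,x,y)\sim\frac{\sqrt\gamma}t\Big(\frac a{\psi(a)}\cdot\frac{b_*}{\psi(b_*)}\Big)^{1/2}\me{J(a,b)},\qquad b_*:=b\wedge(a+\gamma).
\]
Here we used $\psi(b_*)=\psi(b)$ and $b_*\sim b(a+\gamma)/m$. By Lemma~\ref{psi}(1), $z/\psi(z)\sim(1+\psi(z))^{1/\beta-1}$ for $0<z\leq m/2$. Now \eqref{eq:main2} follows from Lemma~\ref{crit}, \eqref{eq:Pq}, and \eqref{eq:JE}. \qed

\subsection{Proof of Theorem~\ref{fixed}}

Constants may now depend on $\kappa$ and $\lambda$. By \eqref{eq:BM} and \eqref{eq:BM0}, we may disregard finitely many $n$. Take $I=[-\beta,\beta]$. By Lemma~\ref{psi}(1), $\eta_n\in I$ and $|\eta_n|\lesssim n^{-\beta}$. Since $|\log(R/t^{1/\alpha})|\lesssim\log n$, it follows that
\begin{equation}\label{eq:weights}
(1\wedge r/R)^{\eta_n}\sim(1\wedge r/t^{1/\alpha})^{\eta_n},
\end{equation}
and likewise for $s$. Hence $p_{n,\eta_n}\sim f_n$ for $N\leq N_0$ by \eqref{eq:main1}. For $N\geq N_0$, \eqref{eq:main2} gives $p_{n,\eta_n}/p_{n,0}\sim E_{n,\eta_n}/E_{n,0}$, and we have to compare the two infima.

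Let $\{\eta,\eta'\}=\{0,\eta_n\}$ and $T_n:=[1,n-\alpha-1]$. Let $(u_1,u_2)$ be the minimizer for $E_{n,\eta}$ from Lemma~\ref{crit}, and put $T:=[u_1,u_2]\cap T_n$. We test $E_{n,\eta'}$ with
\[
u_1':=\begin{cases}u_1&\text{if }u_1\geq1,\\ \eta'&\text{otherwise},\end{cases}\qquad
u_2':=\begin{cases}u_2&\text{if }u_2\leq n-\alpha-1,\\ n-\alpha-\eta'&\text{otherwise}.\end{cases}
\]
With $\gamma=(u_2-u_1)/\alpha$, the logarithm of the expression in \eqref{eq:E} is
\[
-u_1\log r+(u_2+\alpha-n)\log s+h(\gamma)-\gamma\log(n^\beta t)-\frac1\alpha\int_{u_1}^{u_2}\log\frac{\Phi_n(z)-\Phi_n(\eta)}{n^\beta}\,dz .
\]
The parts of the integral outside $T_n$ are $O(1)$ by Lemma~\ref{psi}(1). The endpoints move by $O(1)$, and $n^\beta t/\gamma\sim R^\alpha$. Therefore,
\[
\log\frac{E_{n,\eta'}}{E_{n,\eta}}\leq(u_1-u_1')\log\frac rR+(u_2'-u_2)\log\frac sR+\frac1\alpha\int_T\log\frac{\Phi_n(z)-\Phi_n(\eta)}{\Phi_n(z)-\Phi_n(\eta')}\,dz+O(1).
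\]
The first term equals $(\eta-\eta')\log(1\wedge r/R)+O(1)$. Indeed, if $u_1\geq1$, then $r\gtrsim R$ by Lemma~\ref{crit}. If $u_1<1$, then $(r/R)^\alpha\sim a\lesssim1$, so $(u_1-\eta)\log(r/R)=O(1)$. The second term is treated in the same way.

Let $\varphi_n:=-\alpha^{-1}\log(1-\kappa/\Phi_n)$, which has constant sign on $T_n$. Using both choices of $(\eta,\eta')$ and \eqref{eq:weights}, we obtain intervals $T,T'\subset T_n$ of length $O(N)$ such that
\begin{equation}\label{eq:sandwich}
\int_T\varphi_n-O(1)\leq\log\frac{p_{n,\eta_n}}{f_n}\leq\int_{T'}\varphi_n+O(1).
\end{equation}
If $r=s\to0$ with $t$ and $n$ fixed, then $N=n$ and $a,b\to0$, so eventually $T=T'=T_n$. Hence
\[
\log C_n=\int_{T_n}|\varphi_n|+O(1).
\]
By Stirling's formula, $\Phi_n(z)\sim(z(n-z))^\beta$ on $T_n$, and $n^{-\alpha}\Phi_n(nu)\to(u(1-u))^\beta$ for $0<u<1$. By dominated convergence,
\[
n^{\alpha-1}\int_{T_n}|\varphi_n|\to\frac{|\kappa|}\alpha\int_0^1\frac{du}{(u(1-u))^\beta}=\frac{|\kappa|\,\Gamma(1-\beta)^2}{\alpha\,\Gamma(2-\alpha)} .
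\]
This proves (1) and (2).

For (3), note that \eqref{eq:sandwich} gives $|\log(p_{n,\eta_n}/f_n)|\lesssim1+N^{1-\beta}$. Replacing $t$ by $\lambda t$ changes $N$ and $R$ by bounded factors. So it suffices to show that $p_{n,0}(\lambda t,r,s)\lesssim\me{-\epsilon N}p_{n,0}(t,r,s)$ for some $\epsilon>0$. For $N\leq N_0$, this follows from \eqref{eq:main1} with a suitable $N_1$. For $N\geq N_0$, testing with the minimizer for time $t$ gives $E_{n,0}(\lambda t,r,s)\leq\lambda^{-\gamma}E_{n,0}(t,r,s)$ with $\gamma\sim N$, and we apply \eqref{eq:main2}. \qed

\subsection{Proof of Corollary~\ref{sum}}

By scaling, let $t=1$. The diagonal value $z_\ell$ of $Z_\ell$ satisfies $|Z_\ell|\leq z_\ell\sim(1+\ell)^{d-2}$. By the Cauchy--Schwarz inequality, it suffices to consider $\bx=\by$. Let $r=|\bx|$.

By \eqref{eq:BM} and \eqref{eq:BM0}, each fixed channel contributes a term comparable to $(1\wedge r)^{2(\ell-\eta_{d_\ell})}(1+r)^{1-d}$. This gives the lower bound for bounded $r$. For large $r$, each channel with $d_\ell\leq r$ has $N\leq1$ and $R\leq r$. By \eqref{eq:main1}, its contribution is uniformly comparable to $z_\ell r^{1-d}$, and the sum of these is comparable to $1$.

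For the upper bound, let $\Pi_j$ be the projection in $L^2(\bs^{d-1})$ onto the degrees $\ell\geq j$. Expanding the free heat kernel of $\R^d$ in plane waves, we get
\[
\sum_{\ell\geq j}z_\ell\,r^{2\ell}p_{d_\ell,0}(\tfrac12,r,r)=\frac{(2\pi)^{-d}}{|\bs^{d-1}|}\int_{\R^d}\me{-|\xi|^\alpha/2}\,\big\|\Pi_j\me{ir\langle\xi,\cdot\rangle}\big\|_{L^2(\bs^{d-1})}^2\,d\xi\lesssim_j(1\wedge r)^{2j},
\]
since $\Pi_j$ annihilates polynomials of degree less than $j$. Fix an integer $j\geq\ell_0\vee(\nu+\sup_\ell\eta_{d_\ell})$. By Theorem~\ref{fixed}(3), the channels $\ell\geq j$ contribute $O((1\wedge r)^{2\nu})$ in total. So do the finitely many others. \qed

\appendix

\section{Proofs of auxiliary statements}

\subsection{Proof of Lemma~\ref{psi}}

Let $G(w):=\Gamma(w+\beta)/\Gamma(w)$. Then
\begin{equation}\label{eq:psiG}
\psi(z)+k=2^\alpha n^{-\beta}\,G\big(\beta(\theta+z)\big)\,G\big(\beta(\theta+m-1-z)\big).
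\end{equation}
We have $G(w)=w^\beta(1+O(1/|w|))$ for large $w$ with $|\arg w|\leq3\pi/4$, see \cite[(5.11.13)]{DLMF}. The beta integral gives
\[
G(w)=\sum_{j\geq0}\frac{g_j\,w}{w+\beta+j},\qquad g_j=\frac{(\beta)_j}{j!\,\Gamma(1-\beta)}>0 .
\]
Taking $z=0$ in \eqref{eq:psiG} shows that $k/\theta\sim1$.

Choose $\delta\in(0,1/4)$ with $2\delta<1+\theta$ for all $\eta\in I$, and let $\psi_\infty(z):=2^\beta(G(\beta(\theta+z))-G(\beta\theta))$. As $n\to\infty$, the function $(\psi(z)-\psi_\infty(z))/z$ tends to zero locally uniformly in $\Re z>-2\delta$, uniformly in $\eta\in I$. Moreover,
\[
\frac{\psi_\infty(z)}z=2^\beta\beta\sum_{j\geq0}\frac{g_j\,(\beta+j)}{(\beta\theta+\beta+j)(\beta z+\beta\theta+\beta+j)}
\]
has positive real part there. Hence $|\psi(z)|\sim|z|$ on each fixed bounded subset of $\Re z\geq-\delta$. The series also shows that $\psi_\infty$ is a complete Bernstein function. It is unbounded, so $1/\psi_\infty$ is a Stieltjes function vanishing at infinity \cite[Theorem~7.3]{SSV}. Therefore, $1/\psi_\infty$ is the Laplace transform of a nonzero completely monotone function $U$, and $U>0$.

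Next, suppose that $|\arg z|\leq2\pi/3$, $|\arg(m-z)|\leq2\pi/3$, and $\mu(z)$ exceeds a large constant. Since $n^{-\beta}|z(m-z)|^\beta\gtrsim\mu(z)^\beta$ and $|k|\lesssim1$, formula \eqref{eq:psiG} gives
\begin{equation}\label{eq:stirling}
\psi(z)=\me{\lambda_0}(z+\tfrac12)^\beta(m-\tfrac12-z)^\beta\big(1+O(\mu(z)^{-\beta})\big).
\end{equation}
This completes the proof of (3) and of the estimate for $\psi$ in (1).

For $-\alpha<\Re z<n$, the function $\Phi_n(z)$ is a positive multiple of
\[
\mathrm{p.v.}\int_{\R^n}(1-|\by|^{-z})\,|\by-\mathbf e_1|^{-n-\alpha}\,d\by .
\]
So $\psi$ is strictly concave and $\Re\psi(z)\geq\psi(\Re z)$. In particular, $\Re\psi\gtrsim1$ for $1/8\leq\Re z\leq m-9/8$. Now \eqref{eq:logpsi} follows from Cauchy's estimates. For large $\mu(z)$, we use \eqref{eq:stirling} on the disc of radius $\mu(z)/4$. Otherwise, we use $f=O(1)$ on the disc of radius $1/8$.

Finally, $\psi'(z)\leq\psi(z)/z$ by concavity. By \eqref{eq:logpsi}, $\psi'(z)/\psi(z)\gtrsim1/z$ for large $z\leq m/4$. The lower bound for the remaining $z$ follows because $\psi'$ decreases. \qed

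\subsection{Proof of Lemma~\ref{M}}

(1) The weight in \eqref{eq:L} is an even probability density. So the first two claims follow from $S(\bar z)=\overline{S(z)}$ and $S(m-1-z)=-S(z)$. Integrating $\pi^2S(z+w)/\sin^2(\pi w)$ over the boundary of the strip $|\Re w|\leq1/2$ gives $L(z+1)-L(z)=S'(z)=\log\psi(z)$.

(2) By \eqref{eq:logpsi}, $|S^{(j+2)}(z-\frac12)|\lesssim_j\mu(z)^{-1-j}$ on $\Sigma$ for $j\geq0$. Also, $\mu(z+iu)\gtrsim\mu(z)/(1+|u|)$. In the Taylor expansion of \eqref{eq:L} in $u$, the linear term integrates to zero. Hence
\[
L^{(j)}(z)=S^{(j)}(z-\tfrac12)+O(\mu(z)^{-1-j}),\qquad j\geq0 .
\]
Together with \eqref{eq:logpsi}, this gives \eqref{eq:rho} and \eqref{eq:Mreal}.

(3) We integrate $L'$ from $A$ to $A+c$, and then to $A+C$. By \eqref{eq:rho}, $\Re L'=\log\omega(\xi)+O_K(1)$ on the first segment. On the second one, $|\Im L'(z)|\leq\beta\pi/2+O((1+|\Im z|)^{-\beta})$, because $\arg z$ and $\arg(m-z)$ have opposite signs. So
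\[
\Big|\frac{M(A)}{M(A+C)}\Big|\lesssim_K\omega(\xi)^{-c}\exp\Big(\frac{\beta\pi}2|\vartheta|+O(|\vartheta|^{1-\beta})\Big).
\]
For $j\geq1$, integrating $L^{(j+1)}=O(\mu^{-j})$ along the same path gives
\[
|L^{(j)}(A)-L^{(j)}(A+C)|\lesssim_{j,K}(1+|\vartheta|)^{j+1}(1+|\xi|)^{-j}.
\]
Since $\beta/2<(1+\beta)/4$, these bounds imply \eqref{eq:ratio}. \qed

\subsection{Proof of Lemma~\ref{free}}

Let $\mathsf p_t(D)$ be the heat kernel of $(-\Delta)^{\alpha/2}$ in $\R^n$ at distance $D$. The density at $\tau$ of the $\beta$-stable subordinator at time $t$ is $O(t\tau^{-1-\beta})$. For fixed $\epsilon'>0$, it is comparable to $t\tau^{-1-\beta}$ when $\tau\geq\epsilon't^{2/\alpha}$. The substitution $u=D^2/(4\tau)$ in the subordination formula leads to the integral of $u^{(n+\alpha)/2-1}\me{-u}$. By Markov's inequality, at least half of this integral comes from $u\leq n+\alpha$. Hence
\[
\mathsf p_t(D)\lesssim t\,\pi^{-n/2}\,\Gamma(\tfrac{n+\alpha}2)\,D^{-n-\alpha},
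\]
and the reverse bound holds if $D^2\geq\epsilon nt^{2/\alpha}$ with a fixed $\epsilon>0$.

By scaling and continuity, we may assume $r<s=1$. Then
\[
p_{n,0}(t,r,1)=|\bs^{n-2}|\int_0^\pi\mathsf p_t(D)\sin^{n-2}\phi\,d\phi,\qquad D^2=1+r^2-2r\cos\phi .
\]
Put $\zeta:=(1-r^2-D^2)/(2rD)$. By the law of sines, $\sin\phi=D\sqrt{1-\zeta^2}$. Therefore,
\begin{equation}\label{eq:freeint}
p_{n,0}(t,r,1)\lesssim\frac{t\,n^{\beta+1/2}}r\int_{1-r}^{1+r}(1-\zeta^2)^{\frac{n-3}2}D^{-2-\alpha}\,dD ,
\end{equation}
and the reverse bound holds with the integral restricted to $D^2\geq\epsilon nt^{2/\alpha}$. With $V:=\sqrt{1-r^2+r^2\zeta^2}$, we have $D=V-r\zeta$ and $|dD/d\zeta|=rD/V\leq2r$.

If $x\leq\lambda y$, then $D\gtrsim1$, and \eqref{eq:freeint} gives $p_{n,0}\lesssim tn^\beta$. This is the first claim.

Now let $t^{2/\alpha}\leq K(1+nv)/n^2$. If $nv\geq1$, we integrate over $|\zeta|\leq n^{-1/2}$. There $D\sim V\sim\sqrt v$ and $nt^{2/\alpha}\leq2Kv$. So $p_{n,0}\gtrsim tn^\beta v^{-1-\beta}=t(nv)^\beta v^{-1-\alpha}$. If $nv<1$, then $v_1:=v+t^{1/\alpha}\lesssim1/n$, and we integrate over $\sqrt n\,v_1\leq D\leq2\sqrt n\,v_1$. There $|\zeta|\lesssim v/D+D\lesssim n^{-1/2}$. So $p_{n,0}\gtrsim tv_1^{-1-\alpha}$. In both cases, $q_0\gtrsim\bar q$. \qed

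\begin{thebibliography}{CKSV20}

\bibitem[BGJP19]{BGJP} K.~Bogdan, T.~Grzywny, T.~Jakubowski, and D.~Pilarczyk, Fractional Laplacian with Hardy potential, \emph{Comm. Partial Differential Equations} 44 (2019), 20--50.

\bibitem[BJM24]{BJM} K.~Bogdan, T.~Jakubowski, and K.~Merz, Hardy perturbations of subordinated Bessel heat kernels, arXiv:2409.02853.

\bibitem[BM23]{BMs} K.~Bogdan and K.~Merz, Subordinated Bessel heat kernels, arXiv:2308.15026.

\bibitem[BM25]{BM} K.~Bogdan and K.~Merz, Heat kernel bounds for the fractional Laplacian with Hardy potential in angular momentum channels, arXiv:2506.08115.

\bibitem[CKSV20]{CKSV} S.~Cho, P.~Kim, R.~Song, and Z.~Vondra\v{c}ek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} 143 (2020), 208--256.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

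\bibitem[FM26]{FM} R.~L.~Frank and K.~Merz, Sharp upper bounds for the density of relativistic atoms: Noninteracting case, arXiv:2604.04010.

\bibitem[JW20]{JW} T.~Jakubowski and J.~Wang, Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential, \emph{Potential Anal.} 53 (2020), 997--1024.

\bibitem[MS21]{MS} M.~Minchev and M.~Savov, Asymptotics for densities of exponential functionals of subordinators, arXiv:2104.05381.

\bibitem[N24]{No} N.~E.~N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer, Berlin, 1924.

\bibitem[PSar23]{PSa} P.~Patie and R.~Sarkar, Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space, arXiv:2301.06656.

\bibitem[PSav16]{PS} P.~Patie and M.~Savov, Bernstein-gamma functions and exponential functionals of L\'evy processes, arXiv:1604.05960.

\bibitem[SSV12]{SSV} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, Berlin, 2012.

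\bibitem[XYZ26]{XYZ} Y.~Xiong, X.~Yao, and J.~Zhang, Intertwining operators for relativistic Hardy operators and applications, arXiv:2611.37070.

\bibitem[Y99]{Ya} D.~Yafaev, Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} 168 (1999), 121--144.

\end{thebibliography}

\end{document}
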